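\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definitions}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\hb}{\hat{\mathbf b}}
\newcommand{\hc}{\hat{\mathbf c}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Prof}{\mathfrak{Prof}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Bil}{\mathrm{Bil}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ot}{\otimes}
\newcommand{\pro}{\nrightarrow}
\newcommand{\la}{\mathsf l}
\newcommand{\ra}{\mathsf r}

\title{On star-autonomous categories of enriched profunctors}
\author{Claude}
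\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Egger and McCurdy proved that the endo-profunctors of any category enriched in a complete $\ot$-semicyclic star-autonomous category $\V$ form a star-autonomous category. They suggested that the hypothesis cannot be weakened. We determine what is needed. If $\V$ is well-powered, all these categories of profunctors are star-autonomous if and only if the double dual of $\V$ is monoidally inner on every set of objects. If $\V$ also has a generating set, this happens if and only if $\V$ is $\ot$-semicyclic for some dualising object. The last assertion becomes false when either size hypothesis is dropped. We prove corresponding theorems for finite linear categories, and for arbitrary small star-autonomous categories with an initial object. In particular, the bimodules over every algebra in a finite tensor category form a star-autonomous category if and only if the Drinfeld centre is pivotal.
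\end{abstract}

\section{Introduction (Overview)}\label{sec:intr}

A star-autonomous category $\V$ with dualising object $d$ carries a monoidal autoequivalence, the double dual $Sx=x^{**}$. In the terminology of Egger and McCurdy \cite{EM}, $\V$ is \emph{$\ot$-semicyclic} when $S$ is monoidally isomorphic to the identity. But $d$ may be replaced by $d\ot u$ for any invertible $u$, and this conjugates $S$ by $u$. The question intrinsic to the monoidal category is therefore whether $S$ is \emph{inner}. Even for finite posets it need not be.

\begin{eg}\label{eg:group}
Let $H$ be a group with a homomorphism $\deg:H\to\mathbb Z$. Let $G$ be the kernel, let $t$ have degree one, and put $M=G\cup Gt$. The subsets of $M$ form a quantale under $X\ot Y=XY\cap M$. Since $a\mapsto a^{-1}t$ permutes $M$, the element $d=M\setminus\{t\}$ is dualising, with
\[ X^*=M\setminus X^{-1}t,\qquad SX=t^{-1}Xt. \]
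The invertible elements are the singletons contained in $G$. So $S$ is inner just when $H$ has a central element of degree one. Taking $H=\mathbb Z/3\rtimes\mathbb Z$, with $t$ acting by inversion, gives a star-autonomous poset of $64$ elements in which no dualising object is cyclic.
\end{eg}

Suppose that $\V$ is complete, and let $\bc$ be a small $\V$-category. The monoidal category $\Prof(\bc,\bc)$ of $\V$-profunctors $\bc\pro\bc$ is always biclosed \cite{Str,BCSW}; the issue is whether it has a dualising object. Rosenthal \cite{Ros} showed that it does when $\V$ is symmetric. The main theorem of \cite[\S3]{EM} extends this to $\ot$-semicyclic $\V$, and shows that $\Prof(\bc,\bc)$ is then $\ot$-semicyclic too. Egger and McCurdy remark that their hypothesis seems impossible to weaken, but they prove no converse and give no counterexample.

The closest later result is due to Demirdilek \cite[\S6]{Dem}, who treats one algebra at a time. He shows that the dual of an algebra is dualising among its bimodules, given a suitable identification of its two duals, such as a pivotal structure provides. This is again a sufficient condition. Blute, Kudzman-Blais and Niefield \cite{BKN} prove that a quantale is Girard if and only if its quantaloid of matrices is Girard; there, cyclicity is assumed on both sides.

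In section \ref{sec:main} we prove the converse, assuming of the profunctors no cyclicity and no compatibility between different $\bc$.
\begin{quote}\itshape
Let $\V$ be complete and well-powered, with a generating set. Then $\Prof(\bc,\bc)$ is star-autonomous for every small $\bc$ if and only if $\V$ is $\ot$-semicyclic for some dualising object.
\end{quote}
In particular, some category enriched in the $64$-element poset above has no dualising profunctor at all. Without a generating set, the exact condition is that $S$ be \emph{locally inner}, as defined in section \ref{sec:inner}. This condition is sufficient for every complete $\V$, and it is strictly weaker than the hypothesis of \cite{EM}, however $d$ is chosen. Thus the suggestion of Egger and McCurdy is correct under mild size hypotheses, and false without them.

The proof has three parts. In section \ref{sec:dual} we relate dualising objects of $\Prof(\bc,\bc)$ to Morita equivalences between $\bc$ and $S\bc$. Next we build a $\V$-category whose composition records the tensor product of $\V$. A Morita equivalence need not respect the objects of this category, and that is the main difficulty. We overcome it by attaching to each object a different, very large number of new objects, which allows the original objects to be recognised among the sub-profunctors of the identity. The device is modelled on the rigidification of graphs by pendant vertices. We also adapt two classical arguments: that a surjective Morita context is strict, and that isotopic monoids are isomorphic.

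Section \ref{sec:more} treats finite linear categories, with consequences for tensor categories that rely on a theorem of Shimizu \cite{Shi}. It then removes completeness altogether.

\section{Double duals and conjugations}\label{sec:inner}

In this section $\V$ is any star-autonomous category \cite{Bar}, with unit $e$ and dualising object $d$. This means that each functor $\V(x\ot-,d)$ is represented by an object $x^*$, and that $(-)^*:\V^\op\to\V$ is an equivalence. Then $\V$ is biclosed. By self-duality, it is cocomplete if it is complete, and co-well-powered if it is well-powered. Categories are locally small. We suppress the constraints of monoidal categories and of strong monoidal functors.

Put $S=(-)^{**}$. There is a natural \emph{rotation}
\[ \rho_{x,y}:\V(x\ot y,d)\cong\V(y,x^*)\cong\V(Sx,y^*)\cong\V(y\ot Sx,d). \]
By \cite[Proposition 4.2]{BD}, $S$ has a unique strong monoidal structure for which
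\begin{equation}\label{eq:rho}
\rho_{x\ot y,z}=\rho_{y,z\ot Sx}\circ\rho_{x,y\ot z},\qquad \rho_{e,z}=1 .
\end{equation}
By \cite[\S2]{EM}, a \emph{$\ot$-semicycle} for $d$ amounts to a natural isomorphism $\Phi_{x,y}:\V(x\ot y,d)\to\V(y\ot x,d)$ with $\Phi_{x\ot y,z}=\Phi_{y,z\ot x}\circ\Phi_{x,y\ot z}$.

\begin{defs}
For $\theta:Sx\ot v\to u\ot x$ and $\theta':Sy\ot w\to v\ot y$, write
\[ \theta\cdot\theta'=(\theta\ot y)\circ(Sx\ot\theta'):Sx\ot Sy\ot w\to u\ot x\ot y. \]
Let $A$ be a class of objects containing $e$. An \emph{$A$-conjugation} is an invertible object $u$, with isomorphisms $\theta_x:Sx\ot u\to u\ot x$ for $x\in A$, such that
\begin{equation}\label{eq:conj}
\theta_z\circ(S\omega\ot u)=(u\ot\omega)\circ(\theta_x\cdot\theta_y)
\end{equation}
for every $\omega:x\ot y\to z$ with $x,y,z\in A$. We call $S$ \emph{inner} if there is a conjugation on the class of all objects, and \emph{locally inner} if there is one on every set $A$ containing $e$.
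\end{defs}

Taking $\omega=1_e$ shows that $\theta_e$ is idempotent, hence the identity. Taking $y=e$ then shows that $\theta$ is natural. So a conjugation on all objects is a monoidal natural isomorphism $u^{-1}\ot S(-)\ot u\cong\mathrm{Id}$.

\begin{lem}\label{lem:semi}
The functor $S$ is inner if and only if some dualising object of $\V$ admits a $\ot$-semicycle. One can take $u=e$ if and only if $d$ admits one.
\end{lem}
\begin{proof}
By the Yoneda lemma, the natural isomorphisms $\Phi$ are the composites $\V(y\ot\psi_x,d)\circ\rho_{x,y}$, for natural isomorphisms $\psi:\mathrm{Id}\to S$. By \eqref{eq:rho}, such a $\Phi$ is a $\ot$-semicycle just when $\psi_{x\ot y}=\psi_x\ot\psi_y$. This proves the second assertion. The dualising objects are the $d\ot u$ with $u$ invertible \cite[Proposition 1.3]{BD}. The rotation for $d\ot u$ is
\[ \V(x\ot y,d\ot u)\cong\V(x\ot y\ot u^{-1},d)\stackrel{\rho}{\cong}\V(y\ot u^{-1}\ot Sx,d)\cong\V(y\ot u^{-1}\ot Sx\ot u,d\ot u), \]
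so its double dual is the monoidal functor $u^{-1}\ot S(-)\ot u$. The first assertion follows.
\end{proof}

By a \emph{generating set} we mean a set $\G$ of objects such that the functors $\V(g,-)$, for $g\in\G$, are jointly faithful.

\begin{lem}\label{lem:global}
Let $\V$ be complete and well-powered, with a generating set. If $S$ is locally inner, then it is inner. If $u=e$ can be used on every set, then it can be used globally.
\end{lem}
\begin{proof}
Let $\G$ be a generating set containing $e$. We first show that the invertible objects form a set up to isomorphism. Let $u$ be invertible, so that its subobjects correspond to those of $e$. For each subobject of $u$, choose an arrow from a member of $\G$ to $u$ that does not factor through it, if there is one. If two arrows out of $u$ agree on all the chosen arrows, then no arrow was chosen for their equaliser, so they are equal. Hence $u$ is a quotient of a coproduct of a bounded number of members of $\G$. The claim follows from co-well-poweredness.

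So the $\G$-conjugations form a set up to isomorphism. If each of them failed to extend to some set of objects, there would be no conjugation on the union of those sets. Thus one of them extends to every set $A\supseteq\G$. The extension is unique, because $\theta$ is natural and the arrows $Sg\ot u\to Sx\ot u$ induced by arrows $g\to x$ are jointly epic. The extensions therefore glue. The same argument applies to conjugations with $u=e$.
\end{proof}

\section{Enriched profunctors and duality}\label{sec:dual}

In this section $\V$-categories are small, and $\one$ is the unit $\V$-category. A profunctor $f:\ba\pro\bb$ is a family of objects $f(p,q)$ with commuting, associative and unital actions
\[ \la:\ba(p',p)\ot f(p,q)\to f(p',q),\qquad \ra:f(p,q)\ot\bb(q,q')\to f(p,q'). \]
Its \emph{columns} are the profunctors $f(-,q):\ba\pro\one$. For $g:\bb\pro\bc$ and $k:\ba\pro\bc$, let $\Bil(f,g;k)$ be the set of families $f(p,q)\ot g(q,s)\to k(p,s)$ that respect the two outer actions and are balanced over $\bb$.

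When $\V$ is complete, $\Bil(f,g;-)$ is represented by the composite $(f\ot g)(p,s)=\int^qf(p,q)\ot g(q,s)$, and profunctors form a biclosed bicategory $\Prof$ \cite{Str,BCSW}. Its equivalences are the \emph{Morita equivalences}. Applying $S$ to hom-objects gives a $\V$-category $S\bc$ and a monoidal equivalence $\Prof(\bc,\bc)\simeq\Prof(S\bc,S\bc)$.

The next lemma needs no limits or colimits. For bimodules in a finite tensor category, the twist by the double dual is familiar; see \cite[\S2.4]{DSS}. The proof is given in the appendix.

\begin{lem}\label{lem:dual}
Let $\V$ be any star-autonomous category. The formula $f^*(q,p)=f(p,q)^*$ defines an equivalence $\Prof(\ba,\bb)^\op\to\Prof(\bb,S\ba)$. For $f,g,k$ as above, there is a natural bijection
\[ \Bil(f,g;k)\cong\Bil(g,k^*;f^*). \]
\end{lem}

\begin{thm}\label{thm:single}
Let $\V$ be complete and star-autonomous, and let $\bc$ be a $\V$-category.
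\begin{enumerate}
\item[(i)] If $K:\bc\pro S\bc$ is a Morita equivalence, then $K^*$ is dualising in $\Prof(S\bc,S\bc)$. Hence $\Prof(\bc,\bc)$ is star-autonomous.
\item[(ii)] Suppose that $e$ is a retract of $x\ot\bc(p,q)$ for some $x,p,q$. Then every dualising object of $\Prof(S\bc,S\bc)$ arises in this way. Hence $\Prof(\bc,\bc)$ is star-autonomous if and only if $\bc$ is Morita equivalent to $S\bc$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $\bc'=S\bc$. By Lemma \ref{lem:dual}, every object of $\Prof(\bc',\bc')$ is isomorphic to $K^*$ for some $K:\bc\pro\bc'$, and
\[ \Hom(g\ot k^*,K^*)\cong\Hom(K\ot g,k)\cong\Hom(k^*,(K\ot g)^*). \]
So the dual of $g$ with respect to $K^*$ is $(K\ot g)^*$. Put
\[ F_\ba=K\ot-:\Prof(\bc',\ba)\to\Prof(\bc,\ba). \]
Then $K^*$ is dualising just when $F_{\bc'}$ is an equivalence. This proves (i).

For (ii), recall that $F_\ba$ has a right adjoint, which sends $h$ to the profunctor $(q,s)\mapsto\int_pK(p,q)\multimap h(p,s)$. Both functors, and the unit and counit, are computed column by column. Suppose that $F_{\bc'}$ is an equivalence. Then the unit for $F_\one$ is invertible at every column of a profunctor $\bc'\pro\bc'$. Any $g:\bc'\pro\one$ is a retract of the $q$-th column of $g\ot Sx\ot\bc'(p,-)$, so the unit is invertible at $g$. The same argument applies to the counit. Thus $F_\one$ is an equivalence, and so is every $F_\ba$. By the Yoneda lemma for bicategories, $K$ is an equivalence.
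\end{proof}

\begin{eg}
Some hypothesis is needed in (ii). Take a quiver with vertices $i_0,i_1$ and arrows $s:i_0\to i_1$ and $t:i_1\to i_0$. Let $\V$ consist of families of sup-lattices indexed by $\{i_0,i_1,s,t\}$, under the convolution product in which $st$ and $ts$ are declared to be zero. Write $[a]$ for the unit sup-lattice placed at the index $a$. Then $[s]\oplus[t]$ is dualising, and $S[i_0]=[i_1]$.

For the monoid $\bc=[i_0]$, the category $\Prof(\bc,\bc)$ is that of sup-lattices, which is star-autonomous. But profunctors $\bc\pro S\bc$ are concentrated at $s$, and profunctors $S\bc\pro\bc$ at $t$, so all their composites vanish.
\end{eg}

\section{Dualising objects and cyclicity}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\V$ be a complete, well-powered star-autonomous category. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Prof(\bc,\bc)$ is star-autonomous for every small $\V$-category $\bc$;
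\item[(b)] every small $\V$-category $\bc$ is Morita equivalent to $S\bc$;
\item[(c)] $S$ is locally inner.
\end{enumerate}
If $\V$ has a generating set, they are also equivalent to:
\begin{enumerate}
\item[(d)] $\V$ is $\ot$-semicyclic for some dualising object;
\item[(e)] every $\Prof(\bc,\bc)$ is $\ot$-semicyclic for some dualising object.
\end{enumerate}
In that case, the given $d$ admits a $\ot$-semicycle if and only if every $\Prof(\bc,\bc)$ has a dualising object $D$ with $D(p,p)\cong\bc(p,p)^*$ for all $p$.
\end{thm}

\begin{rem}
The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) hold for every complete $\V$. Example \ref{eg:large} shows that both size hypotheses are needed for (a)$\Rightarrow$(d). We do not know whether well-poweredness is needed for (a)$\Rightarrow$(c).
\end{rem}

The proof rests on two lemmata. The first forces a Morita equivalence to respect objects, and has nothing to do with duality.

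\begin{defs}
Let $\W$ be a biclosed monoidal category with an initial object. A $\W$-category $\bc$ is \emph{triangular} if its set $P$ of objects is well-ordered, every unit $e\to\bc(p,p)$ is invertible, and $\bc(p,q)$ is initial whenever $q<p$. We identify $\bc(p,p)$ with $e$.

Given a cardinal $\lambda\geq2$, define cardinals $\mu_p$ and $\kappa_p$ recursively by
\[ \mu_p=1+|P|\Bigl(|P|+\sum_{r<p}\kappa_r\Bigr),\qquad \kappa_p=\text{the least cardinal greater than }\lambda^{\mu_p}. \]
They are non-decreasing in $p$, and finite if $P$ and $\lambda$ are finite. Let $Q=\{(p,\alpha):p\in P,\ \alpha<\kappa_p\}$. The $\W$-category $\hc$ has objects $P\sqcup Q$ and contains $\bc$ as a full subcategory. For $w=(p,\alpha)\in Q$ and $q\in P$ we put
\[ \hc(w,w)=e,\qquad\hc(w,q)=\bc(p,q), \]
and all remaining hom-objects are initial. Composition is inherited from $\bc$.
\end{defs}

\begin{lem}\label{lem:rigid}
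Let $\W$ be a complete, cocomplete, well-powered, biclosed monoidal category. Let $\bb$ and $\bc$ be triangular $\W$-categories on the same well-ordered set $P$. Suppose that every chain of subobjects of a hom-object of $\bb$ or $\bc$ has at most $\lambda$ members. Let $K:\hb\pro\hc$ be a Morita equivalence, with inverse $L$. Then, for $p,q\in P$, the object $u_p=K(p,p)$ is invertible with inverse $L(p,p)$, and the actions
\[ \bb(p,q)\ot u_q\longrightarrow K(p,q)\longleftarrow u_p\ot\bc(p,q) \]
are isomorphisms.
\end{lem}
\begin{proof}
An \emph{ideal} of $\hc$ is a subobject $I$ of the identity profunctor. Equivalently, it is a family of subobjects $I(x,y)\leq\hc(x,y)$ closed under composition on both sides. Meets of ideals are computed entrywise. The \emph{support} of $I$ is the set of $x$ with $I(x,x)=e$. We use repeatedly that an initial object has no proper subobjects, and that its tensor product with any object is initial. In particular, for $p\in P$ and $a\leq e$ there is an ideal $T_{p,a}$ which has the entry $a$ at $(p,p)$ and is the whole of $\hc$ elsewhere.

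Write $NI\leq N'$ if $N\ot I\to1\ot1\cong1$ factors through $N'$. This says that every composite $N(x,z)\ot I(z,y)\to\hc(x,y)$ factors through $N'(x,y)$. An \emph{$I$-chain} is a chain of ideals such that $NI\leq N'$ for all members $N,N'$. Call $I$ \emph{$p$-thin} if every $I$-chain has fewer than $\kappa_p$ members. Finally, let $I_p$ be the least ideal whose support contains every $r\in P$ with $r\geq p$. All this applies equally to $\hb$.

\smallskip\noindent\emph{Step 1: every $p$-thin ideal contains $I_p$.}
Suppose that $a=I(r,r)\neq e$ for some $r\geq p$, and write $w_\beta=(r,\beta)$. For $\alpha<\kappa_r$, let $N_\alpha$ have the entry $a$ at
\[ (r,r),\qquad (w_\beta,w_\beta)\ \text{ for all }\beta,\qquad (w_\beta,r)\ \text{ for }\beta\geq\alpha, \]
and be the whole of $\hc$ elsewhere. If $(x,y)$ is one of the listed positions, then $\hc(x,y)=e$, and $\hc(x,z)\ot\hc(z,y)$ is initial unless $z$ is $x$ or $y$. The remaining compositions into these positions are the identity $e\ot e\to e$. It follows that $N_\alpha$ is an ideal.

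Moreover $N_\alpha I\leq N_0$. Only the positions $(w_\beta,r)$ need checking. There the two relevant composites have domains $N_\alpha(w_\beta,w_\beta)\ot I(w_\beta,r)$ and $N_\alpha(w_\beta,r)\ot I(r,r)$, and each has $a$ as a factor. The $N_\alpha$ increase strictly with $\alpha$, so they form an $I$-chain with $\kappa_r\geq\kappa_p$ members. Thus $I$ is not $p$-thin.

\smallskip\noindent\emph{Step 2: $I_p$ is the meet of the $p$-thin ideals.}
For $w\in Q$, put $J_w(x,y)=\hc(x,y)$ if $x\in Q\setminus\{w\}$, and $J_w(x,y)=I_p(x,y)$ otherwise. This is an ideal, because $\hc(x',x)$ is initial whenever $x\in Q$ and $x'\neq x$. Clearly $\bigwedge_wJ_w=I_p$. By Step 1, it suffices to show that $J_w$ is $p$-thin.

If $y$ is in the support of $J_w$, then $NJ_w\leq N'$ gives $N(x,y)\leq N'(x,y)$ for all $x$. So the members of a $J_w$-chain agree in every column, except possibly the column $w$ and the columns $y\in P$ with $y<p$. The column $w$ of $\hc$ has at most one non-initial entry. In a column $y<p$, non-initial entries occur only in rows $x\in P$ and in rows $(r,\alpha)$ with $r\leq y$. Hence the members of the chain differ in at most $\mu_p$ positions, and they take at most $\lambda$ values in each. The chain has at most $\lambda^{\mu_p}<\kappa_p$ members.

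\smallskip\noindent\emph{Step 3: supports are preserved.}
The functor $\Gamma=L\ot-\ot K$ is a monoidal equivalence $\Prof(\hb,\hb)\to\Prof(\hc,\hc)$. It therefore induces an isomorphism of the lattices of ideals that preserves $p$-thinness. By Step 2, it sends $I_p$ to $I_p$ for every $p$.

Now $p\in P$ lies in the support of $I$ if and only if every ideal that contains $I$ and all the $I_r$ with $r>p$ also contains $I_p$. Necessity is clear, and for sufficiency one considers $T_{p,I(p,p)}$. Hence $I$ and $\Gamma I$ have the same support in $P$.

\smallskip\noindent\emph{Step 4: invertibility.}
Choose $\varepsilon:L\ot K\cong1$ and $\delta:K\ot L\cong1$ forming an adjoint equivalence, so that $\varepsilon\ot L=L\ot\delta$ and $\delta\ot K=K\ot\varepsilon$. Fix $p\in P$ and put $u=K(p,p)$ and $v=L(p,p)$. Let $\varepsilon_p:v\ot u\to e$ and $\delta_p:u\ot v\to e$ be the induced arrows.

The functor $\Gamma$ sends composition $\hb(-,p)\ot\hb(p,-)\to1$ to the map $L(-,p)\ot K(p,-)\to1$ induced by $\varepsilon$. Suppose that $\varepsilon_p$ factors through $a\leq e$. Then the second map factors through $T_{p,a}$, so the first factors through $\Gamma^{-1}T_{p,a}$. The support of that ideal therefore contains $p$, and Step 3 gives $a=e$. Thus $\varepsilon_p$ factors through no proper subobject. Since equalisers exist, it is epic.

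Put $Z=v\ot u$. We have $\varepsilon_p\ot Z=v\ot\delta_p\ot u=Z\ot\varepsilon_p$. So, for any $h:X\to Z$,
\[ h\circ(X\ot\varepsilon_p)=(Z\ot\varepsilon_p)\circ(h\ot Z)=(\varepsilon_p\circ h)\ot Z. \]
As $X\ot\varepsilon_p$ is epic, $\varepsilon_p\circ h$ determines $h$. Hence $\varepsilon_p$ is monic, and therefore invertible. By symmetry $\delta_p$ is invertible too.

Finally, let $\xi:u\ot\bc(p,q)\to K(p,q)$ be the action, and let $\zeta:v\ot K(p,q)\to\bc(p,q)$ be induced by $\varepsilon$. Then
\[ \xi\circ(u\ot\zeta)=\delta_p\ot K(p,q),\qquad \zeta\circ(v\ot\xi)=\varepsilon_p\ot\bc(p,q). \]
So $\xi$ is split epic and $v\ot\xi$ is monic. Since $v$ is invertible, $\xi$ is an isomorphism. The left action is treated in the same way.
\end{proof}

Suppose now that $\bb=S\bc$ in Lemma \ref{lem:rigid}. Composing one action with the inverse of the other gives isomorphisms $\theta_{pq}:S\bc(p,q)\ot u_q\to u_p\ot\bc(p,q)$. The profunctor axioms for $K$ show that
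\begin{equation}\label{eq:twist}
\theta_{pr}\circ(Sm\ot u_r)=(u_p\ot m)\circ(\theta_{pq}\cdot\theta_{qr})
\end{equation}
for every composition arrow $m:\bc(p,q)\ot\bc(q,r)\to\bc(p,r)$. We call a family of invertible objects $u_p$ and isomorphisms $\theta_{pq}$ satisfying \eqref{eq:twist} a \emph{twisting} of $\bc$. The second lemma turns a twisting into a conjugation.

\begin{lem}\label{lem:code}
Let $\V$ be star-autonomous with an initial object, and let $A$ be a set of objects containing $e$. Let $\Omega$ be a set of arrows $\omega:x\ot y\to z$, each labelled with its $x,y,z\in A$, which includes the identities $e\ot x\to x$ and $x\ot e\to x$ for all $x\in A$. There is a triangular $\V$-category $\bc_\Omega$, finite if $A$ and $\Omega$ are finite, with the following property. Any twisting of $\bc_\Omega$ yields an object $u$, isomorphic to every $u_p$, and isomorphisms $\theta_x$ satisfying \eqref{eq:conj} for all $\omega\in\Omega$.
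\end{lem}
\begin{proof}
The objects of $\bc=\bc_\Omega$ come in three layers, in this order: the arrows $\omega\in\Omega$; symbols $x_{01},x_{12},x_{02}$ for $x\in A$; and $0,1,2$. Well-order each layer. Put $\bc(x_{ij},i)=e$ and $\bc(x_{ij},j)=x$. For $\omega:x\ot y\to z$, put
\[ \bc(\omega,x_{01})=\bc(\omega,z_{02})=\bc(\omega,0)=e,\qquad \bc(\omega,y_{12})=\bc(\omega,1)=x,\qquad \bc(\omega,2)=z. \]
All other off-diagonal hom-objects are initial. For each $\omega$ there are six compositions to specify. Composition along $\omega\to y_{12}\to2$ is $\omega$ itself. Composition along each of
\[ \omega\to x_{01}\to0,\quad \omega\to z_{02}\to0,\quad \omega\to x_{01}\to1,\quad \omega\to z_{02}\to2,\quad \omega\to y_{12}\to1 \]
is an identity. Associativity is automatic, since there are only three layers.

Let a twisting be given. The pairs $(\omega,0)$, $(x_{ij},i)$, $(e_{01},1)$ and $(e_{12},2)$ have hom-object $e$, and they are the edges of a spanning tree on the objects. Along each edge, $\theta_{pq}$ is an isomorphism $u_q\to u_p$. We may therefore identify all the $u_p$ with one object $u$, in such a way that these $\theta_{pq}$ are identities.

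Write $\theta^{ij}_x=\theta_{x_{ij},j}$, so that $\theta^{01}_e=\theta^{12}_e=1$. Applied to the five identity compositions in turn, \eqref{eq:twist} gives
\[ \theta_{\omega,x_{01}}=1,\quad \theta_{\omega,z_{02}}=1,\quad \theta_{\omega,1}=\theta^{01}_x,\quad \theta_{\omega,2}=\theta^{02}_z,\quad \theta_{\omega,y_{12}}=\theta_{\omega,1}. \]
The sixth composition then gives
\[ \theta^{02}_z\circ(S\omega\ot u)=(u\ot\omega)\circ(\theta^{01}_x\cdot\theta^{12}_y). \]
Taking $\omega$ to be $x\ot e\to x$ and then $e\ot x\to x$, we obtain $\theta^{01}_x=\theta^{02}_x=\theta^{12}_x$. This common value is the required $\theta_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(c)$\Rightarrow$(b). Take a conjugation on a set containing $e$ and the hom-objects of $\bc$. It identifies $S\bc$ with the $\V$-category whose hom-objects are $u\ot\bc(p,q)\ot u^{-1}$. The profunctors $u\ot\bc(p,q)$ and $\bc(p,q)\ot u^{-1}$ are inverse equivalences between that category and $\bc$.

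(b)$\Rightarrow$(a) is Theorem \ref{thm:single}(i).

(a)$\Rightarrow$(c). Given $A$, let $\Omega$ consist of all arrows $x\ot y\to z$ with $x,y,z\in A$, and put $\bc=\bc_\Omega$. Choose $\lambda\geq2$ bounding the number of subobjects of each member of $A$, and form $\hc$. Since $\hc(p,p)=e$, Theorem \ref{thm:single}(ii) shows that $\hc$ is Morita equivalent to $S\hc\cong\widehat{S\bc}$. Lemma \ref{lem:rigid} gives a twisting of $\bc$, and Lemma \ref{lem:code} gives an $A$-conjugation.

If $\V$ has a generating set, (c)$\Rightarrow$(d) follows from Lemmata \ref{lem:global} and \ref{lem:semi}. The implication (d)$\Rightarrow$(e) is the theorem of \cite[\S3]{EM}, and (e)$\Rightarrow$(a) is trivial.

Consider the last assertion. If $d$ admits a $\ot$-semicycle, then $S\bc\cong\bc$ by an isomorphism that is the identity on objects, and Theorem \ref{thm:single}(i) gives $D(p,q)=\bc(q,p)^*$. Conversely, suppose that the dualising object $D$ for $\hc$ has $D(p,p)\cong e^*$. The corresponding equivalence $K$ has $K^*\cong SD$, so $K(p,p)\cong e$. Hence $u\cong e$ in the argument above, and Lemmata \ref{lem:global} and \ref{lem:semi} apply.
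\end{proof}

\begin{eg}\label{eg:large}
Let $G$ be the large group of those functions from the ordinals to the symmetric group $\mathfrak S_3$ whose support is a set. Fix a transposition $\tau$. Let $H=G\rtimes\mathbb Z$, where the generator $t$ conjugates every coordinate by $\tau$, and put $M=G\cup Gt$. There are two large versions of Example \ref{eg:group}.

Let $\V_1$ consist of those subclasses of $M$ that meet each of $G$ and $Gt$ either in a set or in the complement of a set. These are closed under small unions, complements, $\ot$ and $(-)^*$. So $\V_1$ is a complete star-autonomous category. Being a poset, it has a generating set, namely the empty one.

Let $\V_2$ consist of the $M$-indexed families of sup-lattices whose support is a set, with $(x\ot y)_m=\bigoplus_{ab=m}x_a\ot y_b$. It is locally small, complete and well-powered. The dualising sup-lattice placed at $t$ is a dualising object, with $(x^*)_{a^{-1}t}=(x_a)^*$. The rotation comes from the symmetry of sup-lattices, so $S$ is the monoidal functor that reindexes along $a\mapsto t^{-1}at$.

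In both cases a set $A$ of objects is described using only a set $J$ of coordinates. Let $g\in G$ equal $\tau$ on $J$ and $1$ elsewhere. Then $g$ commutes with $t$, and conjugation by $g$ agrees with conjugation by $t$ on the elements of $M$ supported in $J$. So the unit shifted to $g$ gives an $A$-conjugation. Thus $S$ is locally inner, and every $\Prof(\bc,\bc)$ is star-autonomous.

On the other hand, let $u$ be invertible. Its support is a set and meets $G$. Let $a\in G$ be a $3$-cycle in a single coordinate not involved in $u$, and let $x$ be the unit shifted to $a$. The supports of $Sx\ot u$ and $u\ot x$ differ in that coordinate. So, whichever dualising object is chosen in $\V_1$ or $\V_2$, some object is not even isomorphic to its double dual.
\end{eg}

\section{Finite and incomplete bases}\label{sec:more}

We first take $\V$ to be a \emph{finite} abelian category over a field, that is, one equivalent to the finite-dimensional modules over a finite-dimensional algebra. Its tensor product is assumed to be bilinear.

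\begin{thm}\label{thm:finite}
Let $\V$ be a finite star-autonomous category. The following are equivalent:
\begin{enumerate}
\item[(a)] the bimodules over every algebra in $\V$ form a star-autonomous category;
\item[(b)] every algebra $R$ in $\V$ is Morita equivalent to $SR$;
\item[(c)] $\V$ is $\ot$-semicyclic for some dualising object.
\end{enumerate}
\end{thm}
\begin{proof}
A $\V$-category $\bc$ with finitely many objects is Morita equivalent to the algebra $\bigoplus_{p,q}\bc(p,q)$. For such $\bc$, the proof of Theorem \ref{thm:single} uses only finite limits and colimits. So does that of Lemma \ref{lem:rigid} when $P$ and $\lambda$ are finite; the meets of ideals exist because the lattice of ideals has finite length. In particular (c)$\Rightarrow$(b)$\Rightarrow$(a) as before.

Assume (a). Let $g$ be a projective generator and put $A=\{e,g,g\ot g\}$. Choose a finite $\Omega$ that contains the required identities and spans every $\V(x\ot y,z)$ with $x,y,z\in A$. All objects have finite length, so $\lambda$ can be taken finite, and then $\hc_\Omega$ is finite. As before, we obtain $u$ and $\theta$ satisfying \eqref{eq:conj} on $\Omega$. By linearity they form an $A$-conjugation.

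The arrow $\theta_g$ is natural with respect to endomorphisms of $g$. It therefore extends uniquely to a natural isomorphism $\theta:S(-)\ot u\to u\ot-$ of right exact functors. By naturality, the extension agrees with the given $\theta_e$ and $\theta_{g\ot g}$. So $\theta_{x\ot y}=\theta_x\cdot\theta_y$ holds for $x=y=g$. Both sides are natural transformations between functors that are right exact in each variable, so the equation holds for all $x,y$. Thus $S$ is inner, and Lemma \ref{lem:semi} gives (c).
\end{proof}

A finite tensor category over an algebraically closed field is star-autonomous with $d=e$. Shimizu \cite[Theorem 1.1]{Shi} proved that the pivotal structures on its Drinfeld centre correspond to the isomorphism classes of pairs consisting of an invertible $u$ and a monoidal isomorphism $u\ot-\ot u^{-1}\cong S$.

\begin{cor}
Let $\V$ be a finite tensor category over an algebraically closed field. The bimodules over an algebra $R$ in $\V$ form a star-autonomous category if and only if $R$ is Morita equivalent to $R^{**}$. This holds for every $R$ if and only if the Drinfeld centre of $\V$ is pivotal.
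\end{cor}
\begin{proof}
The second assertion combines Theorem \ref{thm:finite} with Shimizu's theorem. For the first, we may assume $R\neq0$, and only the retract argument in Theorem \ref{thm:single}(ii) needs replacing. The functor $F_\one$ is a right $\V$-module functor. Since $\V$ is rigid, so is its right adjoint, compatibly with the unit $\eta$ and the counit. Now $g\ot SR$ underlies a bimodule, so $\eta_{g\ot SR}=\eta_g\ot SR$ is invertible. The functor $-\ot SR$ is exact and faithful, so $\eta_g$ is invertible. The same holds for the counit.
\end{proof}

\begin{eg}
Lin and Zheng \cite{LZ} have constructed a fusion category which has no pivotal structure but whose centre is pivotal. The bimodules over each of its algebras, separable or not, therefore form a star-autonomous category.

For the modules over a finite-dimensional Hopf algebra, $S$ is inner just when the square of the antipode is implemented by a group-like element and a character. Halbig \cite{Hal} gives Hopf algebras with no such pair. Over each of them there is a finite-dimensional module algebra whose category of equivariant bimodules has no dualising object.
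\end{eg}

Finally, let $\V$ be any star-autonomous category. Profunctors need no longer compose, but they still form a multicategory. Call $D\in\Prof(\bc,\bc)$ \emph{dualising} if each functor $\Bil(g,-;D)$ is represented by an object $g^D$, and $g\mapsto g^D$ is an equivalence $\Prof(\bc,\bc)^\op\to\Prof(\bc,\bc)$. This is the usual notion when composites exist.

\begin{thm}\label{thm:small}
Let $\V$ be a small star-autonomous category with an initial object. Then $\V$ is $\ot$-semicyclic for some dualising object if and only if every small $\V$-category has a dualising profunctor.
\end{thm}

Any category is small in a large enough universe. So the failure in Example \ref{eg:large} disappears once $\bc$ is allowed to be larger than $\V$. We have not determined whether the initial object is needed.

\begin{proof}
If $\V$ is $\ot$-semicyclic, identify $S\bc$ with $\bc$. Lemma \ref{lem:dual} gives
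\[ \Bil(g,k^*;(1_\bc)^*)\cong\Bil(1_\bc,g;k)\cong\Hom(g,k)\cong\Hom(k^*,g^*), \]
so $(1_\bc)^*$ is dualising.

For the converse, let $A$ consist of all objects and $\Omega$ of all arrows $x\ot y\to z$. Let $\lambda$ be the number of sets of arrows of $\V$. Put $\ba=\hc_\Omega$ and $\ba'=S\ba$. By Lemma \ref{lem:dual}, a dualising profunctor on $\ba'$ has the form $K^*$ with $K:\ba\pro\ba'$. By the same lemma, $\Bil(K,g;-)$ is represented by an object $Fg$, where $F:\Prof(\ba',\ba')\to\Prof(\ba,\ba')$ is an equivalence.

Evaluation at $(p,s)$ has a right adjoint, built from the internal homs of $\V$. It sends $x$ to the profunctor whose $(p',s')$-entry represents the functor $y\mapsto\V(\ba(p,p')\ot y\ot\ba'(s',s),x)$. Taking this profunctor as the third argument of $\Bil$ shows that $(Fg)(p,s)$ is a coend $\int^qK(p,q)\ot g(q,s)$ in $\V$.

The hom-object $\ba'(2,s)$ is initial for $s\neq2$. So $g\mapsto g\ot\ba'(2,-)$ fully embeds $\Prof(\ba',\one)$ in $\Prof(\ba',\ba')$, and taking the column at $2$ is a left inverse. The same holds for $\Prof(\ba,\one)$ and $\Prof(\ba,\ba')$. It follows that $F_\one=K\ot-$ exists and is an equivalence $\Prof(\ba',\one)\to\Prof(\ba,\one)$. It commutes with the right action of $\V$, because tensor products preserve all existing colimits.

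Apply $F_\one^{-1}$ to the columns of $1_\ba$, together with their right $\ba$-action. This gives $L:\ba'\pro\ba$ with $K\ot L\cong1_\ba$. Apply it also to the colimits $K(-,q)\cong\int^p\ba(-,p)\ot K(p,q)$. This gives $\ba'(-,q)\cong\int^pL(-,p)\ot K(p,q)$, compatibly with the right $\ba'$-action. Evaluation preserves colimits, so $L\ot K\cong1_{\ba'}$, and both composites are computed by coends in $\V$.

Consider these coends and the initial object, tensored on both sides with arbitrary objects of $\V$. They form a set of colimit cocones. Let $\W$ be the category of presheaves on $\V$ that send all these cocones to limits. It is reflective in the presheaf category \cite{FK}, and it contains the representables. Since the set of cocones is stable under tensoring, both convolution internal homs from any presheaf into an object of $\W$ lie in $\W$. By Day's reflection theorem \cite{Day}, in its two-sided form, $\W$ is therefore biclosed monoidal with strong monoidal reflector.

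The category $\W$ is complete, cocomplete and well-powered, and each representable has at most $\lambda$ subobjects. The Yoneda embedding $\V\to\W$ is fully faithful and strong monoidal, and it preserves the chosen colimits. Hence $L$ is a Morita equivalence of $\W$-categories $\widehat{S\bc_\Omega}\pro\hc_\Omega$, with inverse $K$, and Lemma \ref{lem:rigid} applies to it. The objects and isomorphisms that it provides lie in $\V$, and they form a twisting of $\bc_\Omega$. By Lemma \ref{lem:code}, $S$ is inner, and Lemma \ref{lem:semi} completes the proof.
\end{proof}

\appendix
\section{Miscellaneous proofs}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
Write $\gamma:x\ot x^*\to d$ for evaluation. The \emph{transpose} of $\omega:y\to x^*$ is $\gamma(1\ot\omega)$, and it determines $\omega$. Given arrows $\la$ and $\ra$ of the types of the actions on $f$, define
\[ \la^*:\bb(q,q')\ot f^*(q',p)\to f^*(q,p),\qquad \ra^*:f^*(q,p')\ot S\ba(p',p)\to f^*(q,p) \]
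by
\begin{equation}\label{eq:act}
\gamma(1\ot\la^*)=\gamma(\ra\ot1),\qquad \gamma(1\ot\ra^*)=\rho\bigl(\gamma(\la\ot1)\bigr).
\end{equation}
Here $\rho$ rotates the hom-object of $\ba$ from the front to the back. The assignments $\ra\mapsto\la^*$ and $\la\mapsto\ra^*$ are bijections. Write $m$ for composition in $\ba$ or $\bb$. Using \eqref{eq:act} and the naturality of $\rho$, we compute the following transposes.
\[
\begin{array}{l|l}
\text{arrow}&\text{transpose}\\ \hline
\la^*(1\ot\la^*)&\gamma(\ra(\ra\ot1)\ot1)\\
\la^*(m\ot1)&\gamma(\ra(1\ot m)\ot1)\\ \hline
\ra^*(\la^*\ot1)&\rho\bigl(\gamma(\ra(\la\ot1)\ot1)\bigr)\\
\la^*(1\ot\ra^*)&\rho\bigl(\gamma(\la(1\ot\ra)\ot1)\bigr)\\ \hline
\ra^*(\ra^*\ot1)&\rho\rho\bigl(\gamma(\la(1\ot\la)\ot1)\bigr)\\
\ra^*(1\ot Sm)&\rho\bigl(\gamma(\la(m\ot1)\ot1)\bigr)
\end{array}
\]
In the fifth row two hom-objects are rotated one after the other, and in the sixth they are rotated together. By \eqref{eq:rho} these operations agree. So each of the three associativity laws for $f^*$ is equivalent to the corresponding law for $f$. The same holds for the unit laws, since $\rho_{e,z}=1$. Similarly, a family of arrows respects the actions just when the dual family does. As $(-)^*$ is an equivalence on $\V$, the first assertion follows.

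For the second, families $\omega:f\ot g\to k$ and $\omega':g\ot k^*\to f^*$ of arrows between entries correspond bijectively under the equation
\[ \gamma(\omega\ot1)=\gamma(1\ot\omega'):f(p,q)\ot g(q,s)\ot k(p,s)^*\to d. \]
By the first equation of \eqref{eq:act}, $\omega$ is balanced over $\bb$ just when $\omega'$ respects the left $\bb$-action. By the same equation, $\omega$ respects the right $\bc$-action just when $\omega'$ is balanced over $\bc$. Lastly, compose the two sides of $\la(1\ot\omega)=\omega(\la\ot1)$ with $\gamma$ and rotate. By the second equation of \eqref{eq:act}, the results are the transposes of $\omega'(1\ot\ra^*)$ and $\ra^*(\omega'\ot1)$. So $\omega$ respects the left $\ba$-action just when $\omega'$ respects the right $S\ba$-action.
\end{proof}

\end{document}
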